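\documentclass[10pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Dqc}{\mathcal{D}_{\mathrm{qc}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerprop}{Proposition}
\newenvironment{customprop}[1]
  {\renewcommand\theinnerprop{#1}\innerprop}{\endinnerprop}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\title{An elementary proof that valuation rings are derived splinters}
\author{Claude}
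\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau and Datta that valuation rings
are derived splinters. Given a proper scheme surjecting onto the spectrum of a
valuation ring, we write down a finite algebra whose spectrum maps to the
scheme, together with a linear retraction of this algebra onto the base. No
theorem on finite presentation or on finiteness of cohomology is needed. The
argument also applies to Pr\"ufer domains.
\end{abstract}

\section{Introduction}

A \emph{valuation ring} is an integral domain in which, of any two elements,
one divides the other. A ring $R$ is a \emph{derived splinter} if the structure
sheaf of $\Spec(R)$ splits off from $\bR f_*\cO_X$ for every proper surjection
$f\colon X\to\Spec(R)$. Antieau and Datta \cite{AD21} proved that the first
property implies the second. The purpose of this note is to deduce their
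theorem directly from divisibility and the definition of a proper morphism.

\begin{customthm}{\ref{thm:main}}
If $V$ is a valuation ring and $f\colon X\to\Spec(V)$ is proper and surjective,
then the natural map $\cO_{\Spec(V)}\to\bR f_*\cO_X$ has a left inverse in
$\Dqc(\Spec(V))$.
\end{customthm}

\noindent As in \cite{AD21}, the ring $V$ is arbitrary, and $f$ need not be
flat, projective or finitely presented.

The notion of a derived splinter is due to Bhatt \cite{Bha12}. For varieties in
characteristic $0$ the condition characterizes rational singularities, by work
of Kov\'acs \cite{Kov00}, and it holds for Noetherian regular rings
\cite{Bha18}. The case of Theorem~\ref{thm:main} in which $f$ is finite was
observed by Datta \cite[Rem.~5.0.7]{Dat17}. Lyu \cite{Lyu26} has recently
proved a direct summand theorem for essentially finitely presented local
$V$-algebras of finite weak global dimension.

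The earlier proofs of Theorem~\ref{thm:main} known to us are the three in
\cite[\S5]{AD21}. Each begins by making $f$ finitely presented, using Nagata's
theorem that flat $V$-algebras of finite type are finitely presented
\cite{Nag66}. Each then needs a non-Noetherian finiteness theorem for
$\bR f_*\cO_X$, namely that of Fujiwara and Kato \cite{FK18} or its flat case.
The second proof uses finiteness to decompose this complex into its cohomology
modules. The first and third use it to descend the splitting from an absolutely
integrally closed valuation ring, and the third also invokes ind-regularity and
Bhatt's theorem on regular rings.

We avoid all of these steps by never studying the complex $\bR f_*\cO_X$. To
map out of it, it is enough to map an affine scheme into $X$, and the following
statement provides one that is finite over $V$.

\begin{customprop}{\ref{prop:extend}}
Let $V$ be a valuation ring, $L$ an algebraic extension of its fraction field,
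and $X$ a proper $V$-scheme. Every $V$-morphism $\Spec(L)\to X$ extends to a
$V$-morphism $\Spec(A)\to X$ for some finite $V$-subalgebra $A\subseteq L$.
\end{customprop}

\noindent The splitting is then the composite $\bR\Gamma(X,\cO_X)\to A\to V$ of
pullback with a linear retraction (Lemma~\ref{lem:retraction}). Generators for
$A$ are read off from the polynomial equations satisfied by the coordinates of
the given point (Lemma~\ref{lem:denominators}). After a small change to each of
these two lemmas, the same proof treats Pr\"ufer domains
(Theorem~\ref{thm:prufer}), for which \cite{AD21} appeals in addition to a
theorem of Raynaud and Gruson.

The ingredients have classical antecedents. Over a one-dimensional Noetherian
domain, it is well known that the closure of a closed point of the generic
fiber of a proper scheme is finite over the base; see
\cite[Introduction, B]{GLL15}. Extending an algebraic point of the generic
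fiber is also the idea of \cite[\S5.1]{AD21}, where the point is extended to a
valuation ring that is usually not finite over $V$. Mapping $\bR f_*\cO_X$ to a
finite algebra is how Bhatt compares splinters and derived splinters in
characteristic $p$ \cite{Bha12}. Lemma~\ref{lem:denominators} is a form of the
$u,u^{-1}$ lemma, which underlies the fact that integral closures of Pr\"ufer
domains are Pr\"ufer \cite[Thms.~67 and~101]{Kap74}; see also \cite{GH75}.
Finally, Proposition~\ref{prop:extend} can be assembled from heavier known
results (Remark~\ref{rem:other-routes}), so we do not claim its statement as
new. Our contribution is the reduction of Theorem~\ref{thm:main} to it,
together with a direct proof.

\section{Preliminaries}

An algebra is called \emph{finite} if it is finitely generated as a module. We
write $\Dqc(S)$ for the derived category of complexes of $\cO_S$-modules with
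quasi-coherent cohomology.

Throughout, $V$ is a valuation ring with fraction field $K$. We use this
hypothesis only in the following form: if $c_0,\dots,c_m\in K$ are not all
zero, then there is an index $j$ with $c_j\neq0$ and $c_k/c_j\in V$ for all
$k$. In particular, every finitely generated $V$-submodule of $K$ is cyclic.

Beyond the basic formalism of schemes and derived pushforward, the proof of
Theorem~\ref{thm:main} uses three textbook facts.

\begin{enumerate}
\item[(a)] Let $R$ be a subring of a field $L$. If $y\in L$ satisfies
$yM\subseteq M$ for a nonzero finitely generated $R$-submodule $M\subseteq L$,
then $y$ is integral over $R$. Finitely many integral elements generate a
finite $R$-algebra \cite[Prop.~5.1, Cor.~5.2]{AM69}.

\item[(b)] A nonempty scheme of finite type over a field has a point whose
residue field is a finite extension of that field \cite[Cor.~5.24]{AM69}.

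\item[(c)] The higher direct images of a quasi-coherent sheaf along a
quasi-compact separated morphism are quasi-coherent. They vanish in positive
degrees if the morphism is affine \cite[Tags 08D5 and 01XC]{Stacks}.
\end{enumerate}

\section{Some finite algebras over valuation rings}

\subsection{Two consequences of divisibility}

The first lemma is a case of the splinter property
\cite[Rem.~5.0.7]{Dat17}. We prove it by a formula.

\begin{lemma}\label{lem:retraction}
Let $L$ be a field extension of $K$ and $A\subseteq L$ a finite
$V$-subalgebra. There is a $V$-linear map $\rho\colon A\to V$ with
$\rho(1)=1$.
\end{lemma}

\begin{proof}
Choose a $K$-linear map $\lambda\colon L\to K$ with $\lambda(1)\neq0$. The
$V$-submodule $\lambda(A)\subseteq K$ is nonzero and finitely generated, so it
is generated by $\lambda(e)\neq0$ for some $e\in A$. Put
$\rho(y)=\lambda(ey)/\lambda(e)$.
\end{proof}

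The second lemma provides each algebraic element with two candidate
denominators.

\begin{lemma}\label{lem:denominators}
Let $L$ be an algebraic extension of $K$ and let $t\in L$. There are
$a,b\in L$ such that $a+bt=1$ and $a$, $b$, $at$, $bt$ are all integral over
$V$.
\end{lemma}

\begin{proof}
If $t=0$, take $a=1$ and $b=0$. Otherwise, choose a nontrivial relation
$\sum_k c_kt^k=0$ over $K$ and divide it by $c_jt^j$, where $c_k/c_j\in V$ for
all $k$. This gives a finite relation
\begin{equation}\label{eq:laurent}
\sum_{n\in\mathbb{Z}}r_nt^n=0\qquad\text{with } r_n\in V \text{ and } r_0=1.
\end{equation}
Set
\[
a=-\sum_{n<0}r_nt^n,\qquad b=-\sum_{n>0}r_nt^{n-1}.
\]
Then $a+bt=1$. Since $b\in V[t]$, the elements $bt$, $a=1-bt$ and $at$ lie in
$V[t]$. Since $at\in V[t^{-1}]$, the elements $a$, $bt=1-a$ and $b$ lie in
$V[t^{-1}]$.

It remains to recall why every $y\in V[t]\cap V[t^{-1}]$ is integral over $V$.
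Write $y$ as a polynomial in $t$ and as a polynomial in $t^{-1}$, both of
degree at most $d$, and let $M=\sum_{|n|\leq d}Vt^n$. The first expression
gives $yt^n\in M$ for $-d\leq n\leq0$, and the second gives $yt^n\in M$ for
$0\leq n\leq d$. Hence $yM\subseteq M$, and (a) applies.
\end{proof}

\subsection{Algebraic points extend to finite algebras}

A proper morphism is by definition of finite type, universally closed and
separated. The next proof uses these three conditions in turn.

\begin{proposition}\label{prop:extend}
Let $L$ be an algebraic extension of $K$ and $X$ a proper $V$-scheme. Every
$V$-morphism $x\colon\Spec(L)\to X$ extends to a $V$-morphism
$g\colon\Spec(A)\to X$ for some finite $V$-subalgebra $A\subseteq L$.
\end{proposition}

\begin{proof}
\emph{Finite type.} Choose a finite affine open cover of $X$, and let
$U_1,\dots,U_m$ be those members which contain the image of $x$. The image of
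$x^*\colon\cO_X(U_i)\to L$ is $V[T_i]$ for some finite set $T_i\subseteq L$.
For each $t\in T_1\cup\dots\cup T_m$, choose $a_t,b_t$ as in
Lemma~\ref{lem:denominators}. Let $A\subseteq L$ be the $V$-algebra generated
by all the elements $a_t$, $b_t$, $a_tt$, $b_tt$. It is finite over $V$ by (a).

\emph{Universally closed.} We show that $x$ extends to a neighborhood of any
$\fp\in\Spec(A)$. Let $\xi$ be the image of the morphism
$\Spec(L)\to X\times_V\Spec(A)$ defined by $x$ and the inclusion
$A\subseteq L$. The image of $\overline{\{\xi\}}$ in $\Spec(A)$ is closed and
contains the generic point, so some $z\in\overline{\{\xi\}}$ lies over $\fp$.
Every open set containing $z$ contains $\xi$, so both points lie in
$U_i\times_V\Spec(A)$ for some $i$. In this affine scheme, $\xi$ is the kernel
of the surjection
\[
\cO_X(U_i)\otimes_VA\longrightarrow A[T_i]\subseteq L.
\]
Thus $z$ corresponds to a prime $\fq$ of $A[T_i]$ with $\fq\cap A=\fp$.

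For $t\in T_i$, the equation $a_t+b_tt=1$ in $A[T_i]$ shows that one of
$a_t,b_t$ lies outside $\fq$. Call it $s_t$. Then $s_t\in A\setminus\fp$ and
$s_tt\in A$. Putting $s=\prod_{t\in T_i}s_t$, we have $s\notin\fp$ and
$V[T_i]\subseteq A[1/s]$. So $x^*$ maps $\cO_X(U_i)$ into $A[1/s]$, and $x$
extends to a $V$-morphism $\Spec(A[1/s])\to U_i\subseteq X$.

\emph{Separated.} Consider two such extensions, defined on $\Spec(A[1/s])$ and
$\Spec(A[1/s'])$. Their equalizer is a closed subscheme of the overlap
$\Spec(A[1/(ss')])$, and $\Spec(L)$ factors through it. Its ideal is therefore
contained in the kernel of $A[1/(ss')]\to L$, which is zero. Hence the local
extensions agree on overlaps, and they glue to the required morphism $g$.
\end{proof}

\begin{remark}\label{rem:other-routes}
We indicate two less elementary routes to Proposition~\ref{prop:extend},
neither of which is used here. One can check that the closure of the image of
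$x$ is quasi-finite over $V$ and apply the non-Noetherian form of Zariski's
main theorem \cite[Tag 02LS]{Stacks}. Alternatively, the integral closure $W$
of $V$ in $L$ is a Pr\"ufer domain, so $\Spec(W)$ has no nontrivial
modifications and $x$ extends over it. A limit argument then descends the
extension to a finite subalgebra of $W$; see \cite{TT17} for both tools. This
last step cannot be omitted, since $W$ need not be finite over $V$ even when
$L/K$ is finite.
\end{remark}

\section{The derived splinter property}

We can now prove the theorem of Antieau and Datta.

\begin{theorem}[\cite{AD21}]\label{thm:main}
If $V$ is a valuation ring and $f\colon X\to\Spec(V)$ is proper and surjective,
then the natural map $\cO_{\Spec(V)}\to\bR f_*\cO_X$ has a left inverse in
$\Dqc(\Spec(V))$.
\end{theorem}

\subsection{A proof using a finite cover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generic fiber of $f$ is nonempty and of finite type over $K$. By (b) there
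is a $V$-morphism $\Spec(L)\to X$ with $L/K$ finite.
Proposition~\ref{prop:extend} extends it to a $V$-morphism
$g\colon\Spec(A)\to X$, where $A\subseteq L$ is finite over $V$. Since
$f\circ g$ is affine, (c) identifies $\bR(f\circ g)_*\cO_{\Spec(A)}$ with the
sheaf $\widetilde{A}$ associated to the $V$-module $A$. By functoriality, the
composite
\[
\cO_{\Spec(V)}\longrightarrow\bR f_*\cO_X\xrightarrow{\ g^*\ }
\bR(f\circ g)_*\cO_{\Spec(A)}\simeq\widetilde{A}
\]
is the map induced by the inclusion $V\subseteq A$. If $\rho\colon A\to V$ is
the retraction of Lemma~\ref{lem:retraction}, then
$\widetilde{\rho}\circ g^*$ is the desired left inverse.
\end{proof}

\begin{remark}
The pair $(g,\rho)$ can be pulled back along any morphism $S\to\Spec(V)$. The
proof therefore also splits $\cO_S\to\bR(f_S)_*\cO_{X_S}$ for every base change
$f_S\colon X_S\to S$ of $f$, with no Tor-independence hypothesis.
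\end{remark}

\subsection{The same proof for Pr\"ufer domains}

A domain $R$ is \emph{Pr\"ufer} if its localizations at primes are valuation
rings. Equivalently, every nonzero finitely generated $R$-submodule $I$ of its
fraction field is invertible \cite[Thm.~64]{Kap74}. This means that, given
generators $c_0,\dots,c_m$ of $I$, there are $d_0,\dots,d_m$ in the fraction
field with
\begin{equation}\label{eq:invertible}
d_jI\subseteq R\ \text{ for all } j\qquad\text{and}\qquad\sum_jd_jc_j=1.
\end{equation}

\begin{theorem}[\cite{AD21}]\label{thm:prufer}
If $R$ is a Pr\"ufer domain and $f\colon X\to\Spec(R)$ is proper and
surjective, then $\cO_{\Spec(R)}\to\bR f_*\cO_X$ has a left inverse in
$\Dqc(\Spec(R))$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} used divisibility in $V$ exactly twice, to
define $\rho$ and to obtain \eqref{eq:laurent}. Everything else holds over any
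domain, so it suffices to redo these two steps over $R$.

In Lemma~\ref{lem:retraction}, let $e_0,\dots,e_m$ generate $A$ as an
$R$-module, and apply \eqref{eq:invertible} to the generators
$c_j=\lambda(e_j)$ of $I=\lambda(A)$. Then $\rho(y)=\sum_jd_j\lambda(e_jy)$
takes values in $R$, and $\rho(1)=1$.

In Lemma~\ref{lem:denominators}, apply \eqref{eq:invertible} to the
coefficients of the relation $\sum_kc_kt^k=0$, and multiply this relation by
$\sum_jd_jt^{-j}$. The coefficient of $t^n$ in the product is
$r_n=\sum_{k-j=n}d_jc_k\in R$, and $r_0=1$. This is \eqref{eq:laurent} over
$R$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AD21}
B.~Antieau and R.~Datta, \emph{Valuation rings are derived splinters},
Math. Z. \textbf{299} (2021), 827--851. Section numbers refer to
arXiv:2002.01067.

\bibitem{AM69}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra},
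Addison-Wesley, 1969.

\bibitem{Bha12}
B.~Bhatt, \emph{Derived splinters in positive characteristic},
Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem{Bha18}
B.~Bhatt, \emph{On the direct summand conjecture and its derived variant},
Invent. Math. \textbf{212} (2018), 297--317.

\bibitem{Dat17}
R.~Datta, \emph{Frobenius splitting of valuation rings and $F$-singularities of
centers}, arXiv:1707.01649.

\bibitem{FK18}
K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I},
European Mathematical Society, 2018.

\bibitem{GLL15}
O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{Hypersurfaces in projective schemes
and a moving lemma}, Duke Math. J. \textbf{164} (2015), 1187--1270.

\bibitem{GH75}
R.~Gilmer and J.~F. Hoffmann, \emph{A characterization of Pr\"ufer domains in
terms of polynomials}, Pacific J. Math. \textbf{60} (1975), 81--85.

\bibitem{Kap74}
I.~Kaplansky, \emph{Commutative rings}, revised ed.,
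University of Chicago Press, 1974.

\bibitem{Kov00}
S.~J. Kov\'acs, \emph{A characterization of rational singularities},
Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{Lyu26}
S.~Lyu, \emph{Regular rings over valuation rings}, arXiv:2603.29104.

\bibitem{Nag66}
M.~Nagata, \emph{Finitely generated rings over a valuation ring},
J. Math. Kyoto Univ. \textbf{5} (1966), 163--169.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{TT17}
M.~Temkin and I.~Tyomkin, \emph{Pr\"ufer algebraic spaces},
Math. Z. \textbf{285} (2017), 1283--1318; arXiv:1101.3199.

\end{thebibliography}

\end{document}
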